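\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\e}{\mathbf{e}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Elementary estimates for a resolution space]{Elementary proofs of the bilinear and linear estimates in Bejenaru's resolution space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bejenaru recently constructed a resolution space for the Schr\"odinger equation in which the bilinear $L^2_{t,x}$ estimate holds without loss, and in which the inhomogeneous equation can be solved by duality. We give short proofs of both properties, for the same space and in all dimensions $n\ge2$. For the bilinear estimate, a $TT^*$ argument replaces bilinear restriction theory, so that no wave packets or induction on scales are needed. The linear theory is derived from one local form of the conservation of mass.
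\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about extending a basic estimate for free Schr\"odinger waves to a space in which nonlinear equations can be solved. Throughout, $n\ge2$. If $f,g\in L^2(\R^n)$ are localized at frequencies $2^{k_1}\le 2^{k_2}$, then
\begin{equation}\label{free}
\|e^{it\Delta}f\cdot e^{it\Delta}g\|_{L^2_{t,x}}\les 2^{\frac{(n-1)k_1-k_2}{2}}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
This is due to Bourgain \cite{Bo} for $n=2$; see \cite{KTV} for general $n$.

One would like a space $X$ in which \eqref{free} persists, and such that forcing terms in $X^*$ produce solutions in $X$. The spaces $U^2_\Delta$ and $V^2_\Delta$ of \cite{KT,HHK} come close. The estimate \eqref{free} extends to $U^2_\Delta$, but duality returns a solution in $V^2_\Delta$, where the usual transference argument loses logarithms. For the wave equation, Candy \cite{Ca} and Candy and Herr \cite{CH} overcame the analogous difficulty by means of bilinear restriction estimates. For the Schr\"odinger equation, Bejenaru \cite{Be} added refined mass and local smoothing norms to $V^2_\Delta$. The resulting spaces $X_{k,m}$, $m\le 2k$, are recalled in Section \ref{Sspace}. The two main theorems of \cite{Be} are as follows.

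\begin{theorem}\label{Tbil}
Let $k_1\le k_2$, and let $u\in X_{k_1,2k_1}$ and $v\in X_{k_2,2k_1}$ be localized at frequencies $2^{k_1}$ and $2^{k_2}$. Then
\[
\|uv\|_{L^2_{t,x}}\les 2^{\frac{(n-1)k_1-k_2}{2}}\|u\|_{X_{k_1,2k_1}}\|v\|_{X_{k_2,2k_1}}.
\]
\end{theorem}

\begin{theorem}\label{Tlin}
Let $g\in L^2_x$ and $f\in L^\infty_tL^2_x$ be localized at frequency $2^k$.

i) For all $m\le2k$ we have $\|e^{it\Delta}g\|_{X_{k,m}}\les\|g\|_{L^2}$.

ii) Suppose that for some $l\le 2k$ we have $|\la f,\phi\ra|\le C\|\phi\|_{X_{k,l}}$ for all $\phi\in X_{k,l}$. Then the solution of $(i\partial_t+\Delta)u=f$, $u(0)=0$, satisfies
\[
\sup_{m\le2k}\|u\|_{X_{k,m}}\les C.
\]
\end{theorem}

We use the hypothesis in ii) only for $\phi\in X_{k,l}\cap L^1_tL^2_x$, where the pairing converges absolutely.

The proof of Theorem \ref{Tbil} in \cite{Be} rests on a variant of Tao's bilinear restriction theorem \cite{Ta-par} with an exponent below $2$. That variant is obtained by adapting the induction on scales with wave tables from \cite{Ta-cone,Ca}; it is then lifted to $U^2_\Delta$ and interpolated. A similar scheme has since been used for trilinear estimates in \cite{BBC}. The proof of Theorem \ref{Tlin} in \cite{Be} decomposes $f$ in a sum of five kinds of spaces, and treats the resulting pairs of norms by commutator estimates and changes of frame.

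Our purpose is to prove both theorems by simpler means. Apart from \eqref{free}, we use only textbook facts, such as Plancherel's theorem, Bernstein's inequality and the dispersive estimate. For the applications to derivative NLS and Schr\"odinger maps we refer to \cite{Be}.

\subsection{A summary of the key ideas}

For Theorem \ref{Tbil} we keep the splitting in modulation from \cite{Be}, together with the short argument given there for high modulations. The difficulty lies in the product of the low modulation parts. Normalize the two frequencies to be $1$ and $\lambda$. Let one free wave interact, on each of $N$ disjoint time intervals of length at least $1$, with a new free wave. Summing the squares of \eqref{free} costs a factor $N$. We show that $N^{5/6}$ suffices, and any such power gain allows us to pass to $V^2_\Delta$.

The gain comes from $TT^*$. The dispersive estimate handles two time intervals whose relative distance is large compared with $\lambda$. Otherwise we cut the low frequency wave into $M$ frequency strips perpendicular to the high frequency. By local smoothing each strip contributes $M^{-1}$. These contributions are almost orthogonal, so their total is $M^{-1/2}$.

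The orthogonality of such strips is an idea of Herr, Tataru and Tzvetkov \cite{HTT}. Pairing local smoothing with a kernel bound of maximal function type is familiar from \cite{IK,BIKT}, and the approximation of $V^2$ functions by step functions is from \cite{KT,HHK}. A related divisibility property of the bilinear estimate for the wave equation was proved by Tao \cite{Ta-inv}, using wave tables.

For Theorem \ref{Tlin} we prove a single inequality, Lemma \ref{Lloc}, which covers all pairs of norms at once. It comes from the mass flux identity, a classical source of local smoothing estimates (compare \cite{PV}). We then test the equation against explicit functions, so $f$ never has to be decomposed.

\subsection{Notation}

We write $\|\cdot\|_2$ and $\la\cdot,\cdot\ra$ for the norm and pairing of $L^2(\R\times\R^n)$, and $L^2(J)$ for $L^2(J\times\R^n)$ if $J\subset\R$. Also $\la s\ra=(1+|s|^2)^{1/2}$ and $D_1=-i\partial_{x_1}$. A function \emph{has frequencies in} $\Omega$ if its spatial Fourier transform is supported in $\Omega$. It is \emph{localized at frequency} $2^k$ if this holds with $\Omega=\{2^{k-1}\le|\xi|\le2^{k+1}\}$. We let $P$ be a multiplier whose symbol is smooth, real and radial, equals $1$ for $|\xi|\le2$, and vanishes for $|\xi|\ge3$. The dyadic time intervals and spatial cubes of side $2^j$ form the families $\mathcal I_j$ and $C_j$.

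Let $L=i\partial_t+\Delta$, the space-time multiplier with symbol $-(\tau+|\xi|^2)$, and let $\tilde u(t)=e^{-it\Delta}u(t)$. Fix an even $\rho\in C_c^\infty(\R)$ with $0\le\rho\le1$ and $\rho=1$ near $0$. The modulation cutoffs are $Q_{<m}=\rho(2^{-m}L)$ and $Q_{\ge m}=1-Q_{<m}$. Equivalently,
\begin{equation}\label{Q}
Q_{<m}u(t)=e^{it\Delta}\int 2^m\check\rho(2^m(t-s))\,\tilde u(s)\,ds.
\end{equation}
In particular $Q_{<m}$ fixes free waves.

Finally, $P_{k,\e}$ has symbol $p(2^{-k}\xi\cdot\e)$, where $p\in C_c^\infty(\R\setminus\{0\})$ is real and $\e$ ranges over a finite set $\mathcal V\subset\mathbb S^{n-1}$. These cutoffs are taken to cover the annulus:
\begin{equation}\label{cover}
\sum_{\e\in\mathcal V}p(\xi\cdot\e)^2>0\qquad\text{for }\tfrac12\le|\xi|\le2.
\end{equation}
(In \cite{Be} the covering is stated for slightly enlarged cutoffs and then used for those in the norm. We make it part of the definition; it is needed only in Proposition \ref{Phigh}.) Implicit constants may depend on $n$ and on the cutoffs.

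\section{The resolution space}\label{Sspace}

We recall the definition from \cite{Be}. The basic norms are
\begin{gather*}
\|v\|_{V^2_\Delta}=\|v\|_{L^\infty_tL^2_x}+|v|_{V^2_\Delta},\qquad
|v|_{V^2_\Delta}^2=\sup_{t_0<\dots<t_N}\sum_j\|\tilde v(t_{j+1})-\tilde v(t_j)\|_{L^2}^2,\\
\|v\|_{E_k}^2=\sup_{I\in\mathcal I_{-2k}}\sum_{q\in C_{-k}}\|\one_{I\times q}v\|_{L^\infty_tL^2_x}^2,\qquad
\|v\|_{E_{k,\e}}=2^{k/2}\|v\|_{L^\infty_{x_\e}L^2_{t,\bar x_\e}}.
\end{gather*}
Here $x_\e=x\cdot\e$, and $\bar x_\e$ is the component of $x$ orthogonal to $\e$. For $Z=E_k$ or $Z=E_{k,\e}$, and $m\le2k$, let
\[
\|v\|_{Z^{\ge m}}^2=\sum_{I\in\mathcal I_{-m}}\sum_{q\in C_{k-m}}\|\one_{I\times q}v\|_Z^2.
\]
Let $\mathcal A_k$ consist of the pairs $(E_k,\mathrm{Id})$ and $(E_{k,\e},P_{k,\e})$, $\e\in\mathcal V$. Then $X_{k,m}$ is defined by the norm
\[
\|v\|_{X_{k,m}}=\|v\|_{V^2_\Delta}+\sum_{(Z,A)\in\mathcal A_k}\big(\|Av\|_Z+\|AQ_{\ge m}v\|_{Z^{\ge m}}\big).
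\]
The map $v\mapsto2^{-nj/2}v(2^{-2j}t,2^{-j}x)$ is an isometry from $X_{k,m}$ onto $X_{k-j,m-2j}$. We may therefore take $k=0$ in Theorem \ref{Tlin} and $k_1=0$ in Theorem \ref{Tbil}.

Each $Z$ is an iterated Lebesgue norm with exponents $2$ and $\infty$. Hence
\begin{equation}\label{disj}
\Big\|\sum_jv_j\Big\|_Z^2\le\sum_j\|v_j\|_Z^2\qquad\text{for disjointly supported }v_j,
\end{equation}
and the same holds for $Z^{\ge m}$.

When $k=0$ we always write $R=2^{-m}\ge1$ and $Z_R=Z^{\ge m}$. This is the $\ell^2$ sum of $Z$ over the dyadic space-time cubes of side $R$. Let $Z'$ and $Z_R'$ be the norms obtained from $Z$ and $Z_R$ by replacing each exponent $\infty$ by $1$. By H\"older's inequality and its converse,
\begin{equation}\label{dual}
\|v\|_{Z_R}=\sup\{|\la v,g\ra|:\ g\text{ bounded with compact support},\ \|g\|_{Z_R'}\le1\},
\end{equation}
and likewise with $Z_R$ and $Z_R'$ exchanged. Together with \eqref{disj} this gives, for dyadic $1\le r\le R$,
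\begin{equation}\label{mono}
\|v\|_Z\le\|v\|_{Z_R}\le\|v\|_{Z_r},\qquad\|g\|_{Z_r'}\le\|g\|_{Z_R'}.
\end{equation}
Spatial translations are uniformly bounded in all these norms. Hence so is spatial convolution with a kernel of bounded $L^1$ norm.

\section{A local smoothing estimate and its consequences}

In this section $k=0$, and $\Omega\subset\R^n$ is a compact set on which constants may depend. We call $Z$ \emph{admissible} for $\Omega$ if $Z=E_0$, or if $Z=E_{0,\e}$ and $\xi\cdot\e\ne0$ on $\Omega$.

\begin{lemma}\label{Lloc}
Let $Z$ and $W$ be admissible for $\Omega$. Suppose that $w,G,h\in L^2_{t,x}$, that $w$ has frequencies in $\Omega$, and that $Lw=G+h$. Then
\begin{equation}\label{loc}
\|w\|_{Z_R}\les\|G\|_{W_R'}+R^{1/2}\|h\|_2+R^{-1/2}\|w\|_2.
\end{equation}
In particular, taking $G=0$ and $h=Lw$,
\begin{equation}\label{sob}
\|w\|_{Z_R}\les R^{-1/2}\|\la RL\ra w\|_2.
\end{equation}
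\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{N}
\|w\|_Z^2\les\mathcal N:=\sup_{y\in\R^n}\int|w(t,x+y)|\,|Lw(t,x)|\,dx\,dt.
\end{equation}
Since $w\in H^1_tH^s_x$ for every $s$, we may integrate the identity
\begin{equation}\label{flux}
\partial_t|w|^2+2\nabla\cdot\im(\bar w\nabla w)=2\im(\bar wLw).
\end{equation}
It gives $\|w\|_{L^\infty_tL^2_x}^2\le2\mathcal N$ at once.

Let $Z=E_0$. For $q\in C_0$ let $\varphi_q\ge\one_q$ be translates of one compactly supported bump function. For $I=[j,j+1]$, \eqref{flux} yields
\[
\sup_{t\in I}\int_q|w|^2dx\le\int\varphi_q|w(j)|^2dx+2\int_I\!\int\big(|\nabla\varphi_q||w||\nabla w|+\varphi_q|w||Lw|\big)\,dx\,dt.
\]
Summing over $q$ and using $\|\nabla w(t)\|_{L^2}\les\|w(t)\|_{L^2}$, we obtain \eqref{N}.

Let $Z=E_{0,\e}$, and choose coordinates with $x_\e=x_1$. Take $\psi\in C_c^\infty(0,\infty)$ with $\psi(|\xi_1|)=1$ on $\Omega$. For $r\ge0$ put $w_r^\pm=e^{\mp rD_1}\psi(\pm D_1)w$, so that $w=w_0^++w_0^-$. These multipliers have kernels of $L^1(\R)$ norm $O(e^{-cr})$ with $c>0$. Moreover
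\[
\partial_r|w_r^\pm|^2=\mp2\im(\overline{w_r^\pm}\,\partial_1w_r^\pm),
\]
which up to sign is the flux in the direction $x_1$. Integrating \eqref{flux} for $w_r^\pm$ over $\{x_1>a\}$ and all times therefore gives
\[
\Big|\partial_r\int_{x_1=a}|w_r^\pm|^2\,d\bar x\,dt\Big|\le2\int|w_r^\pm||Lw_r^\pm|\,dx\,dt\les e^{-2cr}\mathcal N.
\]
The integral on the left tends to $0$ as $r\to\infty$, by Bernstein's inequality in $x_1$. Integration in $r$ proves \eqref{N}.

By H\"older's inequality and \eqref{N} for $W$, we have $\mathcal N\les\mathcal N^{1/2}\|G\|_{W'}+\|w\|_2\|h\|_2$. As $\mathcal N$ is finite, it follows that
\begin{equation}\label{glob}
\|w\|_Z^2\les\|G\|_{W'}^2+\|w\|_2\|h\|_2.
\end{equation}

It remains to localize. Fix a Schwartz function $\chi$ on $\R^{n+1}$ with $|\chi|\ge1$ on the unit cube and with Fourier support in a small ball about $0$. For each dyadic cube $B$ of side $R$, let $\chi_B$ be the corresponding dilate and translate of $\chi$. Then $\chi_Bw$ has frequencies in a fixed compact neighborhood of $\Omega$ for which $Z$ and $W$ are still admissible. Also
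\[
L(\chi_Bw)=\chi_BG+h_B,\qquad h_B=\chi_Bh+(L\chi_B)w+2\nabla\chi_B\cdot\nabla w.
\]
The rapid decay of $\chi$ gives
\[
\sum_B\|\chi_BG\|_{W'}^2\les\|G\|_{W_R'}^2,\quad\sum_B\|\chi_Bw\|_2^2\les\|w\|_2^2,\quad\sum_B\|h_B\|_2^2\les\|h\|_2^2+R^{-2}\|w\|_2^2.
\]
We apply \eqref{glob} to each $\chi_Bw$ and sum over $B$. The result is
\[
\|w\|_{Z_R}^2\les\|G\|_{W_R'}^2+\|w\|_2\big(\|h\|_2+R^{-1}\|w\|_2\big),
\]
which implies \eqref{loc}.
\end{proof}

An \emph{atom} is a function $a=\sum_J\one_J(t)e^{it\Delta}\psi_J$, where $J=[t_j,t_{j+1})$ runs over finitely many disjoint bounded intervals and $\sum_J\|\psi_J\|_{L^2}^2\le1$. Part iii) below is the structural property of $U^2_\Delta$ found in \cite{Be}.

\begin{corollary}\label{Cor}
Let $Z$ and $W$ be admissible for $\Omega$, and let $G$, $u$, $a$ have frequencies in $\Omega$.

i) If $G\in L^2_{t,x}$ and $|b(s)/s|+|1-b(s)|\les\la s\ra^{-1}$, then $\|L^{-1}b(RL)G\|_{Z_R}\les\|G\|_{W_R'}$.

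ii) If $I$ is an interval of length at most $2R$, then $\|\one_IQ_{<m}u\|_{Z_R}\les\|u\|_{L^\infty_tL^2_x}$.

iii) If $a$ is an atom, then $\|Q_{\ge m}a\|_{Z_R}\les1$.
\end{corollary}

\begin{proof}
i) Let $\gamma=\|\la RL\ra^{-1}G\|_2$. By \eqref{sob} for $W$,
\[
\gamma^2=\la G,\la RL\ra^{-2}G\ra\les\|G\|_{W_R'}R^{-1/2}\gamma,
\]
so $R^{1/2}\gamma\les\|G\|_{W_R'}$. Now apply \eqref{loc} to $w=L^{-1}b(RL)G$ and $h=(b(RL)-1)G$, for which $\|w\|_2\les R\gamma$ and $\|h\|_2\les\gamma$.

ii) By \eqref{Q}, the operators $Q_{<m}$ and $RLQ_{<m}$ are uniformly bounded on $L^\infty_tL^2_x$. Apply \eqref{sob} to $\theta(t)Q_{<m}u$, where $\theta$ is a smooth cutoff at scale $R$ which equals $1$ on $I$.

iii) Let $\theta_J(t)=\min(1,\dist(t,\R\setminus J)/R)$, and set $a_1=\sum_J\theta_Je^{it\Delta}\psi_J$ and $a_2=a-a_1$. Both $\theta_J'$ and $\one_J-\theta_J$ vanish outside two subintervals of $J$ of length at most $R$. Hence $R\|La_1\|_2+\|a_2\|_2\les R^{1/2}$. For the same reason, \eqref{disj} and ii) for free waves give $\|a_2\|_{Z_R}\les1$. The difference
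\[
z=Q_{\ge m}a-a_2=Q_{\ge m}a_1-Q_{<m}a_2
\]
satisfies $\|\la RL\ra z\|_2\les R\|La_1\|_2+\|a_2\|_2\les R^{1/2}$. Thus $\|z\|_{Z_R}\les1$ by \eqref{sob}.
\end{proof}

\section{Proof of Theorem \ref{Tlin}}

Let $k=0$, and let $v$ have frequencies in $\{|\xi|\le3\}$. If $(Z,A)\in\mathcal A_0$, then $Av$ has frequencies in a fixed compact set for which $Z$ is admissible. By \eqref{mono} and Corollary \ref{Cor} ii),
\[
\|\one_{[-R,R]}(t)Av\|_Z\les\|AQ_{\ge m}v\|_{Z_R}+\|v\|_{L^\infty_tL^2_x}.
\]
Letting $R\to\infty$, we find that
\begin{equation}\label{red}
\sup_{m\le0}\|v\|_{X_{0,m}}\les\|v\|_{V^2_\Delta}+\sup_{m\le0}\max_{(Z,A)\in\mathcal A_0}\|AQ_{\ge m}v\|_{Z_R}.
\end{equation}
This proves part i), since $Q_{\ge m}$ annihilates free waves.

For part ii) we use two kinds of test functions. The first are atoms. They are bounded in $V^2_\Delta$, so \eqref{red} and Corollary \ref{Cor} iii) give
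\begin{equation}\label{atom}
\|a\|_{X_{0,l}}\les1\qquad\text{for atoms with frequencies in }\{|\xi|\le3\}.
\end{equation}
If $\tilde v$ is locally absolutely continuous in $L^2_x$, then $\la Lv,a\ra=i\sum_J\la\tilde v(t_{j+1})-\tilde v(t_j),\psi_J\ra_{L^2_x}$. Choosing the $\psi_J$ proportional to these increments gives
\begin{equation}\label{var}
|v|_{V^2_\Delta}\le\sup_a|\la Lv,a\ra|,
\end{equation}
where $a$ ranges over the atoms with frequencies in the frequency support of $v$. The next lemma provides the second kind of test function.

\begin{lemma}\label{Ltest}
Let $(W,B)\in\mathcal A_0$ and $m,l\le0$. Let $g$ be bounded with compact support, and $\|g\|_{W_R'}\le1$. Then $\phi=L^{-1}Q_{\ge m}BPg$ satisfies $\phi,L\phi\in L^1_tL^2_x$ and $\|\phi\|_{X_{0,l}}\les1$.
\end{lemma}

\begin{proof}
The function $e^{-it\Delta}BPg\in L^2_{t,x}$ has compact support in time. We obtain $\tilde\phi$ and $\partial_t\tilde\phi$ from it by multipliers in $t$ whose symbols are bounded with bounded derivative. Thus $\la t\ra\phi$ and $\la t\ra L\phi$ lie in $L^2_{t,x}$. This proves the first claim, and shows that $\phi(t)\to0$ in $L^2_x$ as $|t|\to\infty$.

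We estimate the right side of \eqref{red}. For the atoms occurring in \eqref{var}, Corollary \ref{Cor} iii) gives $|\la L\phi,a\ra|=|\la BPg,Q_{\ge m}a\ra|\les1$. Hence $\|\phi\|_{V^2_\Delta}\les1$.

Now let $(Z,A)\in\mathcal A_0$, $R'=2^{-m'}\ge1$ and $r=\min(R,R')$. Then $Q_{\ge m'}Q_{\ge m}=b(rL)$, where
\[
b(s)=(1-\rho(s))\big(1-\rho(2^{|m-m'|}s)\big)
\]
satisfies the hypothesis of Corollary \ref{Cor} i) uniformly in $m,m'$. Both $Z$ and $W$ are admissible for the support of the symbol of $ABP$. Using \eqref{mono} twice, we conclude that
\[
\|AQ_{\ge m'}\phi\|_{Z_{R'}}\le\|L^{-1}b(rL)ABPg\|_{Z_r}\les\|ABPg\|_{W_r'}\les\|g\|_{W_R'}\le1.\qedhere
\]
\end{proof}

Let $u$ be as in part ii). Since $u(0)=0$, \eqref{atom} and \eqref{var} give $\|u\|_{V^2_\Delta}\les C$. For $g$ and $\phi$ as in Lemma \ref{Ltest},
\[
|\la BQ_{\ge m}u,g\ra|=|\la u,L\phi\ra|=|\la f,\phi\ra|\les C.
\]
The integration by parts is justified because $u,f\in L^\infty_tL^2_x$ and $\phi,L\phi\in L^1_tL^2_x$. By \eqref{dual}, $\|BQ_{\ge m}u\|_{W_R}\les C$ for all $m\le0$ and $(W,B)\in\mathcal A_0$. An application of \eqref{red} completes the proof. \qed

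\section{The bilinear estimate: Proof of Theorem \ref{Tbil}}

We take $k_1=0$, and write $k=k_2\ge0$ and $\lambda=2^k$. As in \cite{Be}, we split
\[
uv=Q_{\ge0}u\cdot v+Q_{<0}u\cdot Q_{\ge0}v+Q_{<0}u\cdot Q_{<0}v.
\]
The theorem follows from the next two propositions, in which $u$ and $v$ are localized at frequencies $1$ and $\lambda$.

\begin{proposition}\label{Phigh}
We have
\[
\|Q_{\ge0}u\cdot v\|_2+\|Q_{<0}u\cdot Q_{\ge0}v\|_2\les\lambda^{-1/2}\|u\|_{X_{0,0}}\|v\|_{X_{k,0}}.
\]
\end{proposition}

\begin{proposition}\label{Plow}
We have
\[
\|Q_{<0}u\cdot Q_{<0}v\|_2\les\lambda^{-1/2}\|u\|_{V^2_\Delta}\|v\|_{V^2_\Delta}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Phigh}]
This is the argument of \cite{Be}. Let $I\in\mathcal I_0$. Since $u=Pu$ and $P$ has a Schwartz kernel,
\[
\sum_{q\in C_0}\|u\|_{L^\infty(I\times q)}^2\les\|\one_Iu\|_{E_0}^2.
\]
By \eqref{cover}, $v$ is a sum of spatial convolutions of the $P_{k,\e}v$ with kernels of $L^1$ norm $O(1)$. Hence $\|\one_{I\times q}v\|_2\les\lambda^{-1/2}\sum_\e\|\one_IP_{k,\e}v\|_{E_{k,\e}}$ for each $q\in C_0$. It follows that
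\[
\|uv\|_{L^2(I)}\les\lambda^{-1/2}\|\one_Iu\|_{E_0}\sum_{\e\in\mathcal V}\|\one_IP_{k,\e}v\|_{E_{k,\e}}.
\]
Apply this bound to each of the two products, and take the $\ell^2$ norm in $I$. We put the factor carrying $Q_{\ge0}$ in $\ell^2_I$; by \eqref{disj} it is controlled by the corresponding $Z^{\ge0}$ norms. We put the other factor in $\ell^\infty_I$, noting that $\|Q_{<0}u\|_{E_0}\le\|u\|_{E_0}+\|Q_{\ge0}u\|_{E_0^{\ge0}}$.
\end{proof}

\subsection{Proof of Proposition \ref{Plow}}

The main ingredient is the following estimate for free waves, which is proved in Section \ref{Sdiv}.

\begin{lemma}\label{Ldiv}
Let $\lambda\ge1$, and let $\mathcal J$ be a family of $N$ disjoint bounded intervals, each of length at least $1$. Let $f$ have frequencies in $\{|\xi-\zeta|\le2\}$. For $J\in\mathcal J$ let $g_J$ have frequencies in $\{|\xi-\zeta_J|\le2\}$, where $\la\zeta_J-\zeta\ra\approx\lambda$ and $\|g_J\|_{L^2}\le1$. Then
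\[
\sum_{J\in\mathcal J}\|e^{it\Delta}f\cdot e^{it\Delta}g_J\|_{L^2(J)}^2\les\lambda^{-1}N^{5/6}\|f\|_{L^2}^2.
\]
\end{lemma}

We first pass from balls to annuli. Let $f,f_J$ be localized at frequency $1$ and $g,g_J$ at frequency $\lambda$, all with $L^2$ norm at most $1$. We claim that
\begin{equation}\label{div}
\sum_{J\in\mathcal J}\|e^{it\Delta}f\cdot e^{it\Delta}g_J\|_{L^2(J)}^2+\sum_{J\in\mathcal J}\|e^{it\Delta}f_J\cdot e^{it\Delta}g\|_{L^2(J)}^2\les\lambda^{-1}N^{5/6}.
\end{equation}
Let $\Pi_c$ be the Fourier projections onto the cubes $c$ of a grid, each of diameter $1$. The products $e^{it\Delta}f\cdot e^{it\Delta}\Pi_cg$ have boundedly overlapping spatial Fourier supports, so
\[
\|e^{it\Delta}f\cdot e^{it\Delta}g\|_{L^2(J)}^2\les\sum_c\|e^{it\Delta}f\cdot e^{it\Delta}\Pi_cg\|_{L^2(J)}^2.
\]
In the first sum in \eqref{div} we have $\sum_c\|\Pi_cg_J\|_{L^2}^2\le1$. We may therefore replace $g_J$ by the normalized piece $\Pi_cg_J/\|\Pi_cg_J\|_{L^2}$ which gives the largest product, and apply Lemma \ref{Ldiv}. For the second sum, apply the lemma with $\Pi_cg$ as the fixed function and the $f_J$ as the varying ones, and then sum over $c$. This proves \eqref{div}.

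Now normalize $\|u\|_{V^2_\Delta}=\|v\|_{V^2_\Delta}=1$. By \eqref{Q},
\[
|Q_{<0}u(t)|\les\int\la s\ra^{-2}\big|e^{it\Delta}\tilde u(\lfloor t\rfloor+s)\big|\,ds,
\]
and similarly for $v$. By Minkowski's inequality it suffices to prove that
\begin{equation}\label{disc}
\|e^{it\Delta}F(\lfloor t\rfloor)\cdot e^{it\Delta}G(\lfloor t\rfloor)\|_{L^2([-T,T))}\les\lambda^{-1/2},
\end{equation}
uniformly in $s,s'\in\R$ and in the integer $T\ge1$. Here $F(j)=\tilde u(j+s)$ and $G(j)=\tilde v(j+s')$ for integers $-T\le j<T$.

We use the stopping time decomposition of \cite{KT,HHK}. For an integer $a\ge1$, define $F_a$ by starting with the value $F(-T)$, and resetting the value to $F(j)$ whenever $F(j)$ differs from the current value by more than $2^{-a}$ in $L^2$. The variation bound shows that $F_a$ has at most $4^a$ jumps. Also $F_a=F$ for large $a$. With $F_0=0$ and $F^a=F_a-F_{a-1}$, we have $F=\sum_{a\ge1}F^a$. Each $F^a$ has $O(4^a)$ steps, and its values are localized at frequency $1$ and have norm $O(2^{-a})$. Decompose $G=\sum_{b\ge1}G^b$ in the same way.

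Suppose that $a\le b$. The jumps of $G^b$ divide each step $I$ of $F^a$ into $N_I$ intervals with integer endpoints, and $\sum_IN_I\les4^b$. Use the bound for the first sum in \eqref{div} on each $I$, and then H\"older's inequality:
\begin{align*}
\lambda\|e^{it\Delta}F^a(\lfloor t\rfloor)\cdot e^{it\Delta}G^b(\lfloor t\rfloor)\|_{L^2([-T,T))}^2
&\les4^{-a-b}\sum_IN_I^{5/6}\\
&\les4^{-a-b}\,4^{a/6}\,4^{5b/6}\le4^{-(a+b)/6}.
\end{align*}
If $b\le a$, the second sum in \eqref{div} gives the same final bound. Taking square roots and summing over $a$ and $b$ proves \eqref{disc}. \qed

\subsection{Proof of Lemma \ref{Ldiv}}\label{Sdiv}

By Galilean invariance we may take $\zeta=0$. After splitting $\mathcal J$ into $O(1)$ families, we may also assume that
\begin{equation}\label{sector}
\zeta_J\cdot\zeta_{J'}\ge\tfrac12|\zeta_J||\zeta_{J'}|\qquad\text{for all }J,J'\in\mathcal J.
\end{equation}
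Set $v_J=e^{it\Delta}g_J$. Summing \eqref{free} over dyadic pieces (with Schur's test if $\lambda\approx1$) gives
\begin{equation}\label{free2}
\lambda^{1/2}\|v_J\,e^{it\Delta}\varphi\|_2\les\|\varphi\|_{L^2}\qquad\text{if $\varphi$ has frequencies in }\{|\xi|\le3\}.
\end{equation}
Thus the operators $T_J\varphi=\lambda^{1/2}\one_Jv_J\,e^{it\Delta}P\varphi$ are uniformly bounded from $L^2_x$ to $L^2_{t,x}$. We will show that
\begin{equation}\label{off}
\|T_JT_{J'}^*\|\les\Big(\frac{|J|}{\dist(J,J')}\Big)^{1/6}\qquad\text{if }\dist(J,J')\ge|J|.
\end{equation}

This implies the lemma. Indeed, fix $J$ and consider the intervals $J'$ with $|J'|\ge|J|$ which lie on one side of $J$. The $j$-th nearest is at distance at least $(j-1)|J|$ from $J$. By symmetry,
\[
\sum_{J,J'}\|T_JT_{J'}^*\|^2\les N\sum_{j=1}^Nj^{-1/3}\les N^{5/3}.
\]
So the operator $T=(T_J)_J:L^2_x\to\ell^2L^2_{t,x}$ satisfies $\|T\|^2=\|TT^*\|\les N^{5/6}$, as required.

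To prove \eqref{off}, split $J'$ into the intervals
\[
J_d'=\{t\in J':d\le\dist(t,J)<2d\},\qquad d=2^j\dist(J,J'),\quad j\ge0.
\]
Fix $d$ and put $M=(d/|J|)^{1/3}$, so that $1\le M^3\le d$. Let $h$ be supported in $J_d'\times\R^n$ with $\|h\|_2=1$. Consider the free wave
\[
w(t)=e^{it\Delta}PT_{J'}^*h=\lambda^{1/2}\int_{J_d'}e^{i(t-t')\Delta}P^2(\overline{v_{J'}}\,h)(t')\,dt',\qquad\|w(0)\|_{L^2}\les1.
\]
It suffices to prove that
\begin{equation}\label{goal}
\lambda^{1/2}\|v_Jw\|_{L^2(J)}\les M^{-1/2},
\end{equation}
since summing over $d$ then gives \eqref{off}. Let $C_0$ be a large constant.

\medskip
\noindent\textbf{Case 1: $\lambda\le C_0M$.} We have $\|v_{J'}h\|_{L^1_{t,x}}\le d^{1/2}$. As $n\ge2$, the dispersive estimate gives $|w|\les\lambda^{1/2}d^{-1/2}$ for $t\in J$. The left side of \eqref{goal} is therefore
\[
\les\lambda(|J|/d)^{1/2}=\lambda M^{-3/2}\les M^{-1/2}.
\]

\medskip
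\noindent\textbf{Case 2: $\lambda>C_0M$.} Choose coordinates $x=(x_1,\bar x)$ in which $\zeta_J=(|\zeta_J|,0)$. By \eqref{sector}, both $g_J$ and $g_{J'}$ have frequencies in $\{\xi_1\ges\lambda\}$. Fix $\beta\in C_c^\infty(-1,1)$ with $\sum_{s\in\Z}\beta(\cdot-s)=1$, and decompose $w$ into strips:
\[
w=\sum_{|s|\le4M}w_s,\qquad w_s=\beta(MD_1-s)w,\qquad\sum_s\|w_s(0)\|_{L^2}^2\les1.
\]
Let $J^+=\{t:\dist(t,J)\le d/2\}$. For $t\in J^+$ and $t'\in J_d'$ we have $d/2\le|t-t'|\le4d$.

\medskip
\noindent\emph{Step 1: a single strip.} We claim that
\begin{equation}\label{strip}
\lambda^{1/2}\|v_Jw_s\|_{L^2(J^+)}\les M^{-1}.
\end{equation}
Let $c=2s/M$, so that $|c|\le8$. We use the coordinates $(y,t,\bar x)$, where $y=x_1-ct$. On $\{\xi_1\ges\lambda\}$ the map $\xi\mapsto(c\xi_1-|\xi|^2,\bar\xi)$ is injective, with Jacobian $|2\xi_1-c|\ges\lambda$. Plancherel's theorem in $(t,\bar x)$ thus gives the local smoothing bounds
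\begin{equation}\label{LS}
\|v_J\|_{L^\infty_yL^2_{t,\bar x}}+\|v_{J'}\|_{L^\infty_yL^2_{t,\bar x}}\les\lambda^{-1/2}.
\end{equation}

Next, the kernel $K_s(t,x)$ of $e^{it\Delta}P^2\beta(MD_1-s)$ satisfies
\begin{equation}\label{ker}
|K_s(t,x)|\les\kappa(y):=d^{-1}\la My/d\ra^{-2}\qquad\text{for }|t|\approx d.
\end{equation}
To see this, first omit $P^2$. The kernel is then the product of the Schr\"odinger kernel in $\bar x$, which is $O(d^{-1/2})$ because $n\ge2$, and a factor of modulus
\[
\frac1{2\pi M}\Big|\int e^{i(y\sigma/M-t\sigma^2/M^2)}\beta(\sigma)\,d\sigma\Big|.
\]
This factor is $O(d^{-1/2})$ by the one-dimensional dispersive estimate. If $|y|\ge4|t|/M$, two integrations by parts show that it is $O(My^{-2})$, and $My^{-2}\le d^{-1/2}(My/d)^{-2}$ because $M^3\le d$. This proves \eqref{ker} without $P^2$. Convolution with the Schwartz kernel of $P^2$ preserves the bound, since $d/M\ge1$.

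Let $H(y)=\lambda^{1/2}\int|v_{J'}h|\,dt\,d\bar x$, the integral being taken at fixed $y$. By Cauchy--Schwarz and \eqref{LS}, $\|H\|_{L^2(\R)}\les1$. By \eqref{ker}, $|w_s|\les(\kappa*H)(y)$ for $t\in J^+$. Using \eqref{LS} again, we obtain
\[
\lambda^{1/2}\|v_Jw_s\|_{L^2(J^+)}\les\|\kappa*H\|_{L^2(\R)}\les\|\kappa\|_{L^1(\R)}\les M^{-1},
\]
which is \eqref{strip}.

\medskip
\noindent\emph{Step 2: summing the strips.} Let $\psi\ge\one_{[-1,1]}$ be a fixed Schwartz function on $\R$ with compact Fourier support, and put $\omega=\one_J*\psi$. Since $|J|\ge1$, we have $\omega\ge1$ on $J$. Also $\omega\les1$ everywhere, and $\omega\les d^{-1}$ outside $J^+$.

Every point in the space-time Fourier support of $\omega(t)v_Jw_s$ has the form
\[
(\tau,\theta)=(-|\xi|^2-|\eta|^2+O(1),\ \xi+\eta),\qquad|\xi-\zeta_J|\le2,\quad|\eta|\le3,\quad|M\eta_1-s|\le1.
\]
Since $|\zeta_J|\ges M$, such a point satisfies
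\[
\tau+|\theta|^2=2\xi\cdot\eta+O(1)=2|\zeta_J|\eta_1+O(1)=\frac{2|\zeta_J|}{M}\big(s+O(1)\big).
\]
These supports therefore have bounded overlap as $s$ varies. We use Plancherel's theorem, then \eqref{strip} on $J^+$ and \eqref{free2} outside $J^+$:
\[
\lambda\|v_Jw\|_{L^2(J)}^2\les\lambda\sum_{|s|\le4M}\|\omega v_Jw_s\|_2^2\les\sum_{|s|\le4M}\big(M^{-2}+d^{-2}\|w_s(0)\|_{L^2}^2\big)\les M^{-1}.
\]
This is \eqref{goal}. The proofs of Lemma \ref{Ldiv} and Theorem \ref{Tbil} are complete. \qed

\begin{thebibliography}{99}

\bibitem{Be} I. Bejenaru, \emph{A new resolution space for nonlinear Schr\"odinger equations and applications}, arXiv:2606.13927.

\bibitem{BBC} I. Bejenaru, V. Borges and T. Chan, \emph{Transference theory for the trilinear restriction estimate and an application to the quadratic NLS in 3D}, arXiv:2610.22237.

\bibitem{BIKT} I. Bejenaru, A. D. Ionescu, C. E. Kenig and D. Tataru, \emph{Global Schr\"odinger maps in dimensions $d\ge2$: small data in the critical Sobolev spaces}, Ann. of Math. (2) \textbf{173} (2011), 1443--1506.

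\bibitem{Bo} J. Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Internat. Math. Res. Notices (1998), no. 5, 253--283.

\bibitem{Ca} T. Candy, \emph{Multi-scale bilinear restriction estimates for general phases}, Math. Ann. \textbf{375} (2019), 777--843.

\bibitem{CH} T. Candy and S. Herr, \emph{On the division problem for the wave maps equation}, Ann. PDE \textbf{4} (2018), Paper No. 17.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{HTT} S. Herr, D. Tataru and N. Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\mathbb T^3)$}, Duke Math. J. \textbf{159} (2011), 329--349.

\bibitem{IK} A. D. Ionescu and C. E. Kenig, \emph{Low-regularity Schr\"odinger maps, II: global well-posedness in dimensions $d\ge3$}, Comm. Math. Phys. \textbf{271} (2007), 523--559.

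\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

\bibitem{KTV} H. Koch, D. Tataru and M. Vi\c{s}an, \emph{Dispersive equations and nonlinear waves}, Oberwolfach Seminars, vol. 45, Birkh\"auser, 2014.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 261--290.

\bibitem{Ta-cone} T. Tao, \emph{Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates}, Math. Z. \textbf{238} (2001), 215--268.

\bibitem{Ta-par} T. Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. \textbf{13} (2003), 1359--1384.

\bibitem{Ta-inv} T. Tao, \emph{An inverse theorem for the bilinear $L^2$ Strichartz estimate for the wave equation}, arXiv:0904.2880.

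\end{thebibliography}

\end{document}
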